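\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Ass}{Assumption}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Es}{\mathbb E_{\square}}
\newcommand{\Ee}{\mathbb E_{\mathrm e}}
\newcommand{\one}{\mathbf 1}

\title{Random regular weighted graphs: a short route to Wigner's law, asymptotic freeness and edge correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Male and P\'ech\'e proved that the standardized adjacency matrices of independent uniform $d_N$-regular graphs with i.i.d.\ edge weights are asymptotically free from each other and from deterministic matrices. We give a short proof, which only requires $d_N\to\infty$ and $N-d_N\to\infty$ and so removes their condition near $d_N=N/2$. One integration by parts formula, obtained by switching a square, first bounds all moments and then gives the Schwinger--Dyson equations. With longer cycles in place of the square, we also obtain their estimate $(d_N/N)^n\,O(d_N^{-n/2})$ for the correlation function of $n$ edges, uniformly over all degrees.
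\end{abstract}

\section{Introduction and statement of results}

This article deals with the joint moments of adjacency matrices of large random regular graphs. The model is as follows. Let $1\leq d=d_N\leq N-1$ with $Nd$ even, and let each pair $\{u,v\}\subset[N]=\{1,\dots,N\}$ carry a real weight $\xi_{uv}=\xi_{vu}$.

\begin{Ass}\label{Ass}
\begin{enumerate}
\item The graph $G$ is uniform among the simple $d$-regular graphs on $[N]$.
\item The weights are i.i.d.\ and independent of $G$. Their law does not depend on $N$, has all its moments finite, and is not the point mass at zero.
\end{enumerate}
\end{Ass}

We identify $G$ with its adjacency matrix and set $A_{uv}=\xi_{uv}G_{uv}$, $m_1=\E\,\xi_{uv}$ and $m_2=\E\,\xi_{uv}^2$. Let $J$ be the matrix with all entries equal to one, diagonal included, and let $\tr=\frac1N\Tr$. The standardized matrix of the weighted graph is
\begin{equation}\label{Eq:MN}
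M_N=\frac{A-m_1\alpha\,(J-I)}{\sqrt{d\,(m_2-m_1^2\alpha)}},\qquad \alpha=\frac d{N-1}.
\end{equation}

Much is known about the spectrum of one unweighted graph. McKay \cite{McKay} found the limiting spectral measure for fixed $d$. For growing $d$ the limit is the semicircular law, by Dumitriu and Pal \cite{DP} and Tran, Vu and Wang \cite{TVW}; local versions are in \cite{BKY,He}. Male and P\'ech\'e \cite{MP} treated weighted graphs and convergence of all moments. They proved the two theorems of this section under the further hypothesis that $|\frac N2-d_N-\eta\sqrt{d_N}|\to\infty$ for some $\eta>0$.

\begin{Th}[Wigner's law]\label{Th:Wigner}
Under Assumption \ref{Ass}, if $d_N\to\infty$ and $N-d_N\to\infty$, then for every polynomial $P$,
\[
\E\tr P(M_N)\longrightarrow\frac1{2\pi}\int_{-2}^2P(t)\sqrt{4-t^2}\,\mathrm dt .
\]
\end{Th}

For several matrices the limit is described by free probability. A family of matrices \emph{converges in $^*$-distribution} if $\E\tr P$ converges for every polynomial $P$ in these matrices and their adjoints.

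\begin{Def}[Asymptotic freeness]
Families of matrices are asymptotically free if their union converges in $^*$-distribution and the limit $\tau$ has the following property. If each of $P_1,\dots,P_n$ is a $^*$-polynomial in a single family, consecutive ones in different families, and all $\tau(P_i)$ vanish, then $\tau(P_1\cdots P_n)=0$.
\end{Def}

For Wigner matrices this property goes back to Voiculescu \cite{Voi} and Dykema \cite{Dyk}; see \cite[Section 5.4]{AGZ}. The next statement is the main theorem of \cite{MP}, without the hypothesis involving $\eta$.

\begin{Th}[Asymptotic freeness]\label{Th:Free}
Let $M_N^{(j)}$, $j\in\mathcal J$, be the standardized matrices of independent weighted graphs satisfying Assumption \ref{Ass}, with $d_N^{(j)}\to\infty$ and $N-d_N^{(j)}\to\infty$ for each $j$. The law of the weights may depend on $j$. Let $\mathbf Y_N$ be a family of deterministic matrices which converges in $^*$-distribution, each with operator norm bounded in $N$. Then the matrices $M_N^{(j)}$, $j\in\mathcal J$, and the family $\mathbf Y_N$ are asymptotically free.
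\end{Th}

The proof in \cite{MP} has three stages. A delicate enumeration of hexagon switchings bounds the correlations between edges. An expansion in injective traces then reduces the moments to double trees. Finally, freeness is deduced from the theory of traffics \cite{Male1,Male2}. The proof below needs none of these stages, and it treats sparse and dense graphs at once.

Its tools have the following origins. Integration by parts through switchings, and the derivation of self-consistent equations from it, were developed for Green functions by Bauerschmidt, Huang, Knowles and Yau \cite[Section 3]{BHKY}. The closest earlier work is that of He \cite{He}. Our Lemma \ref{Lem:IBP} is a matrix form of his Lemma 2.2, and the favorable sign of its cubic term is already used in his Proposition 3.1, for $N^{\varepsilon}\leq d\leq N/2$. Switchings were used as exchangeable pairs by Johnson \cite{Joh} and Cook \cite{Cook}. What we add is that this formula fits the moment argument of Mackey, Jordan, Chen, Farrell and Tropp \cite{MJCFT} for exchangeable pairs of matrices. This gives moment bounds of the correct order, for every degree, in a few lines. A first order expansion then proves freeness.

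The same moment bounds lead to a short proof of the correlation estimate of \cite{MP} (Theorem \ref{Th:Corr} below), and so of its consequence for subgraph probabilities.

\begin{Prop}[Graphons limit estimate]\label{Prop:Graphon}
For a fixed simple graph $T$ with $n$ edges, uniformly in $N$ and $d$,
\[
\Pb(T\subset G)=(d/N)^n\big(1+O(1/d)\big).
\]
\end{Prop}

We consider only regular graphs, and do not revisit the criteria given in \cite{MP} for general exchangeable graphs. The next section reduces the results to three statements, proved in Sections \ref{Sec:Mom}, \ref{Sec:SD} and \ref{Sec:Corr}. Section \ref{Sec:Corr} is not needed for Theorems \ref{Th:Wigner} and \ref{Th:Free}.

\section{Main arguments: the alternating walks}

Set
\[
p=\frac dN,\quad q=1-p,\quad \omega=d(N-d),\quad \sigma^2=\frac\omega N,\quad K=J-G,\quad B=G-pJ .
\]
Then $\frac12\leq\sigma^2\leq\min(d,N-d)\leq2\sigma^2$, so the hypothesis of the theorems is $\sigma\to\infty$. The matrix $K$ describes the complementary graph with a loop added at each vertex. From any vertex there are $d$ possible $G$-steps and $N-d$ possible $K$-steps.

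We have $G=pJ+B$ and $K=qJ-B$, and regularity gives $BJ=JB=0$. Hence for $r\geq1$,
\begin{equation}\label{Eq:Paths}
K(GK)^r=q\,\omega^rJ-(-1)^rB^{2r+1},\qquad G(KG)^r=p\,\omega^rJ+(-1)^rB^{2r+1}.
\end{equation}
Since $qG-pK=B$ and $G_{uv}+K_{uv}=1$, it follows that
\begin{equation}\label{Eq:Walks}
G_{uv}\big[K(GK)^r\big]_{vu}-K_{uv}\big[G(KG)^r\big]_{vu}=\omega^rB_{uv}-(-1)^r(B^{2r+1})_{uv}.
\end{equation}
The left side is a signed count of the closed walks of length $2r+2$ which start with $(u,v)$ and alternate between $G$ and $K$. When such a walk is a cycle, we can \emph{switch} it, that is, exchange edges and non-edges along it. This preserves all degrees and reverses the sign of the walk. The case $r=1$ gives the next two propositions.

\begin{Prop}\label{Prop:Mom}
For all $1\leq d\leq N-1$ and $k\geq1$, one has $\E\tr B^{2k}\leq k!\,(40\,\sigma^2)^k$.
\end{Prop}

To pass from traces to entries we use Jensen's inequality: for any matrix $U$,
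\begin{equation}\label{Eq:Jensen}
|U_{ab}|^{2k}\leq\big((UU^*)_{aa}\big)^k\leq\big((UU^*)^k\big)_{aa}.
\end{equation}

In the setting of Theorem \ref{Th:Free}, a \emph{word} is a fixed product, possibly empty, of matrices $M_N^{(j)}$, matrices of $\mathbf Y_N$ and their adjoints.

\begin{Prop}[Schwinger--Dyson equations]\label{Prop:SD}
Let $M$ be one of the $M_N^{(j)}$, let $P$ be a word, and let $\Phi$ be a product of normalized traces of words. Then
\[
\E\big[\tr(MP)\,\Phi\big]=\sum_{P=UMV}\E\big[\tr(U)\tr(V)\,\Phi\big]+o(1),
\]
where the sum is over the occurrences of the letter $M$ in $P$.
\end{Prop}

\begin{proof}[Proof of Theorems \ref{Th:Wigner} and \ref{Th:Free}]
Let $\tau$ be the joint distribution of free standard semicircular variables $z_j$ and of the limit of $\mathbf Y_N$, taken free from them. It is tracial and satisfies the classical relation
\begin{equation}\label{Eq:FreeSD}
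\tau(z_jP)=\sum_{P=Uz_jV}\tau(U)\,\tau(V).
\end{equation}
This is the moment-cumulant formula, since the only nonzero free cumulant of letters that involves $z_j$ is $\kappa_2(z_j,z_j)=1$; see \cite[Lecture 11]{NS}.

We show that $\E\prod_i\tr P_i\to\prod_i\tau(P_i)$ for all words $P_1,\dots,P_\ell$, by induction on their total number of random letters. If there is none, this is the hypothesis on $\mathbf Y_N$. Otherwise, by reordering and cyclicity, we may assume $P_1=M_N^{(j)}P$. Apply Proposition \ref{Prop:SD} with $\Phi=\prod_{i\geq2}\tr P_i$. Each term on the right has two random letters fewer, so the induction hypothesis and \eqref{Eq:FreeSD} give the claim. The case $\ell=1$ contains both theorems.
\end{proof}

For a simple graph $T$ on $[N]$ with edges $e_1,\dots,e_n$, the correlation function of \cite{MP} is $\mathfrak C_N(T)=\E\prod_{i=1}^n(G_{e_i}-\alpha)$. We bound it by taking $r=n$ in \eqref{Eq:Walks}.

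\begin{Th}\label{Th:Corr}
For each $n\geq 1$ there is a constant $C_n$ such that, for all $1\leq d\leq N-1$ and all simple graphs $T$ with $n$ edges,
\[
|\mathfrak C_N(T)|\leq C_n\,(d/N)^n\,d^{-n/2}.
\]
\end{Th}

\begin{proof}[Proof of Proposition \ref{Prop:Graphon}]
We have $\Pb(T\subset G)=\sum_{S}\alpha^{n-|S|}\mathfrak C_N(S)$, where $S$ ranges over the sets of edges of $T$. The empty set contributes $\alpha^n=p^n(1+O(1/N))$ and single edges contribute zero. By Theorem \ref{Th:Corr}, every other term is $O(p^n/d)$.
\end{proof}

\section{Proof of Proposition \ref{Prop:Mom}}\label{Sec:Mom}

\noindent\emph{Step 1: switching a square.} Let
\[
\chi_{uvxy}=G_{uv}\,(K-I)_{vx}\,G_{xy}\,(K-I)_{yu}.
\]
If $\chi_{uvxy}=1$, the four vertices are distinct, because no pair is both an edge and a non-edge. We call them the \emph{marks}. Let $G'$ be the $d$-regular graph obtained by replacing the edges $uv,xy$ with $vx,yu$. For any function $F$ of the graph, $F'$ denotes its value at $G'$. Define a finite measure on marked graphs by
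\[
\Es[f]=\frac1{\omega^2}\sum_{u,v,x,y}\E\big[\chi_{uvxy}\,f(G,u,v,x,y)\big].
\]
Since $G$ is uniform, this measure is invariant under the involution
\begin{equation}\label{Eq:Inv}
(G,u,v,x,y)\longmapsto(G',u,y,x,v),
\end{equation}
which exchanges $G$ and $G'$. Moreover, conditionally on $G$,
\begin{equation}\label{Eq:Marg}
\begin{gathered}
\text{prescribing one mark leaves mass at most }2/N,\\
\text{prescribing two marks leaves mass at most }1/\omega.
\end{gathered}
\end{equation}
Indeed, given two marks, the other two are reached by one $G$-step and one $K$-step, so there are at most $\omega$ choices. Given one mark, there are at most $\omega$ choices for its two neighbors on the square, and then at most $\min(d,N-d)\leq2\omega/N$ for the last one.

\begin{Lem}[Integration by parts]\label{Lem:IBP}
There is a symmetric matrix $R=R(G)$ with operator norm $\|R\|\leq4$ such that, for every matrix-valued function $F$ of $G$,
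\[
\frac1N\,\E\sum_{u,v}\Big(B+\frac{B^3}\omega+R\Big)_{uv}F_{uv}=\sigma^2\,\Es\big[F_{uv}-F'_{uv}\big].
\]
\end{Lem}

\begin{proof}
By \eqref{Eq:Inv}, $\Es[F'_{uv}]=\Es[F_{uy}]$. So the right side equals $\frac1{N\omega}\E\sum_{u,v}D_{uv}F_{uv}$, where $D$ is the symmetric matrix $D_{uv}=\sum_{x,y}(\chi_{uvxy}-\chi_{uyxv})$. If we had $K$ in place of $K-I$ in $\chi$, then $D$ would be $\omega B+B^3$, by \eqref{Eq:Walks}. The difference comes from closed walks in which a $K$-step is a loop. There are four ways to choose the sign and the position of that loop. What remains is a closed walk from $u$ with two $G$-steps and one $K$-step in a given order, and the number of these is $(G^2K)_{uu}\leq\omega$. So the symmetric matrix $R=D/\omega-B-B^3/\omega$ has absolute row sums at most $4$.
\end{proof}

\noindent\emph{Step 2: a recursion for the moments.} We use the mean value trace inequality of \cite[Lemma 3.4]{MJCFT}: for real symmetric $X,Y$,
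\begin{equation}\label{Eq:MV}
\Tr\big[(X-Y)(X^{2k-1}-Y^{2k-1})\big]\leq\frac{2k-1}2\Tr\big[(X-Y)^2(X^{2k-2}+Y^{2k-2})\big].
\end{equation}
For real numbers it follows from the convexity of $t^{2k-2}$. For matrices, sum the scalar inequality over the pairs $(\lambda,\mu)$ of eigenvalues of $X$ and $Y$ with the weights $\Tr(P_\lambda Q_\mu)\geq0$, where $P_\lambda,Q_\mu$ are the spectral projections.

Take $F=B^{2k-1}$ and let $\Delta=B-B'$. This symmetric matrix has entries $+1$ at $uv,xy$, entries $-1$ at $vx,yu$, and zeros elsewhere. In particular $\Delta^2$ is at most $4$ times the coordinate projection onto the marks. By \eqref{Eq:Inv} and the symmetry $(u,v)\leftrightarrow(x,y)$, the eight terms of $\Tr[\Delta(F-F')]$ have the same integral. Using \eqref{Eq:MV} together with \eqref{Eq:Inv}, and then \eqref{Eq:Marg}, we get
\begin{align*}
\Es[F_{uv}-F'_{uv}]&=\frac18\,\Es\Tr\big[\Delta(F-F')\big]\leq\frac{2k-1}8\,\Es\Tr\big[\Delta^2B^{2k-2}\big]\\
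&\leq\frac{2k-1}2\,\Es\sum_{a\in\{u,v,x,y\}}(B^{2k-2})_{aa}\leq4(2k-1)\,\E\tr B^{2k-2}.
\end{align*}
On the left side of Lemma \ref{Lem:IBP}, the cubic term contributes $\E\tr B^{2k+2}/\omega$. This is nonnegative, so we may drop it. Also $|\tr RB^{2k-1}|\leq4\tr|B|^{2k-1}\leq\frac12\tr B^{2k}+8\tr B^{2k-2}$. Therefore
\[
\E\tr B^{2k}\leq\big(8(2k-1)\sigma^2+16\big)\,\E\tr B^{2k-2}\leq40k\sigma^2\,\E\tr B^{2k-2},
\]
and the proposition follows by induction.\qed

\section{Proof of Proposition \ref{Prop:SD}}\label{Sec:SD}

\noindent\emph{Step 1: preliminaries.} Let $G$ and $\xi$ be the graph and the weights defining $M$. Put
\[
\nu=m_2-m_1^2,\qquad W_{uv}=(\xi_{uv}-m_1)G_{uv},\qquad s^2=\nu d+m_1^2\sigma^2\geq m_2\sigma^2,
\]
so that $s\to\infty$. It is convenient to replace \eqref{Eq:MN}, for each of the graphs, by
\begin{equation}\label{Eq:M}
M=\frac{A-m_1pJ}s=\frac{W+m_1B}s .
\end{equation}

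Given $G$, a closed walk contributes to $\E\Tr W^{2k}$ only if it uses each of its edges at least twice. It then visits at most $k+1$ vertices, and $G$ has $O(Nd^k)$ such walks. As $W=0$ when $\nu=0$, we get $\E\tr W^{2k}=O(s^{2k})$ in all cases. Proposition \ref{Prop:Mom}, with the triangle and H\"older inequalities for the norms $(\E\tr|\cdot|^k)^{1/k}$, now gives
\begin{equation}\label{Eq:Words}
\E\tr(UU^*)^k=O(1)\qquad\text{for every word $U$ and every }k.
\end{equation}
The numerators of \eqref{Eq:MN} and \eqref{Eq:M} differ by $m_1\alpha(I-J/N)$, which has norm at most $|m_1|$. The squares of the denominators differ by at most $m_1^2$. By \eqref{Eq:Words} and H\"older's inequality, the replacement thus changes both sides of Proposition \ref{Prop:SD} by $o(1)$.

\medskip
\noindent\emph{Step 2: a first order expansion.} Besides $\Es$, we use the measure
\[
\Ee[f]=\frac1{Nd}\sum_{u,v}\E[G_{uv}f],
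\]
whose marks $u,v$ form a uniform oriented edge of $G$. It also satisfies \eqref{Eq:Marg}. Both measures now integrate over all the graphs and weights. Under $\Es$, a prime denotes the effect of switching $G$, with all weights kept fixed. Under $\Ee$, a prime denotes the effect of replacing $\xi_{uv}$ by zero. In both cases the other letters are unchanged and
\[
M'=M-\Theta/s,\qquad\Theta_{uv}=\Theta_{vu}=\xi_{uv}.
\]
The nonzero entries of $\Theta$ are indexed by marks, and each is a weight up to sign.

Fix one of the two measures. Call a variable \emph{bounded} if it is bounded in every $L^k$, $k<\infty$, as $N\to\infty$, and \emph{negligible} if it tends to zero in every such $L^k$. Products of bounded variables are bounded, and are negligible if one factor is. The entries of $\Theta$ at the marks are bounded, since the weights are independent of $G$. For a word $U$ and marks $a,b$, the estimates \eqref{Eq:Jensen}, \eqref{Eq:Marg} and \eqref{Eq:Words} show that $U_{ab}$ and $\tr U$ are bounded. If $a,b$ are different marks, the integral of $|U_{ab}|^2$ is at most $\omega^{-1}\E\Tr UU^*=O(\sigma^{-2})$. Thus
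\begin{equation}\label{Eq:Off}
U_{ab}\text{ is negligible when $a$ and $b$ are different marks.}
\end{equation}

Define
\[
F_{uv}=P_{vu}\,\Phi,\qquad\Gamma_{uv}=\sum_{P=UMV}U_{vv}V_{uu}\,\Phi .
\]

\begin{Lem}\label{Lem:Exp}
Under either measure, $\Gamma_{uv}-\Gamma'_{uv}$ and $s(F_{uv}-F'_{uv})-\xi_{uv}\Gamma_{uv}$ are negligible.
\end{Lem}

\begin{proof}
For a word $Q$, the difference $Q-Q'$ is a finite sum of terms $\pm s^{-m}U_0\Theta U_1\cdots\Theta U_m$, where $m\geq1$ and the $U_i$ are words. The entries of $U_0\Theta U_1\cdots\Theta U_m$ at the marks are bounded. So is its unnormalized trace $\Tr(\Theta U_1\cdots\Theta U_mU_0)$, which involves only entries at the marks. Hence $s(Q-Q')_{ab}$ and $Ns(\tr Q-\tr Q')$ are bounded. This gives the first claim, and shows that $s(\Phi-\Phi')$ is negligible. Up to negligible terms, $s(F_{uv}-F'_{uv})$ therefore equals
\[
\Phi\sum_{P=UMV}\ \sum_{a,b\text{ marks}}U_{va}\Theta_{ab}V_{bu}.
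\]
By \eqref{Eq:Off} only $(a,b)=(v,u)$ remains, and it gives $\xi_{uv}\Gamma_{uv}$.
\end{proof}

\noindent\emph{Step 3: the contribution of $W$.} Write $\gamma=\Ee[\Gamma_{uv}]$. Under $\Ee$, the variables $F'_{uv}$ and $\Gamma'_{uv}$ are independent of $\xi_{uv}$. Replacing $\Gamma$ by $\Gamma'$ and back gives
\begin{equation}\label{Eq:Xi}
\Ee[\xi_{uv}\Gamma_{uv}]=m_1\gamma+o(1),\qquad\Ee[\xi_{uv}^2\Gamma_{uv}]=m_2\gamma+o(1).
\end{equation}
Since $\Ee[(\xi_{uv}-m_1)F'_{uv}]=0$, Lemma \ref{Lem:Exp} and \eqref{Eq:Xi} yield
\begin{equation}\label{Eq:W}
\frac1s\,\E[\tr(WP)\Phi]=\frac d{s^2}\,\Ee\big[(\xi_{uv}-m_1)\,s(F_{uv}-F'_{uv})\big]=\frac{\nu d}{s^2}\,\gamma+o(1).
\end{equation}
Here $d/s^2\leq1/\nu$ if $\nu>0$, and the formula is trivial if $\nu=0$.

\medskip
\noindent\emph{Step 4: the contribution of $B$.} The matrix $Z=B^3/\omega+R$ satisfies $\E\|Z\|^2=O(1)$, because $\E\|B\|^6\leq\E\Tr B^6=O(N\sigma^6)=O(\omega^2)$. By the Cauchy--Schwarz inequality,
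\[
|\tr ZP|\leq\|Z\|(\tr PP^*)^{1/2},\qquad\Big|\frac1N\sum_{u,v}Z_{uv}U_{vv}V_{uu}\Big|\leq\|Z\|(\tr UU^*)^{1/2}(\tr VV^*)^{1/2}.
\]
Apply Lemma \ref{Lem:IBP} conditionally on the weights and the other graphs. With \eqref{Eq:Words}, it gives
\begin{equation}\label{Eq:IBP}
\frac1N\,\E\sum_{u,v}B_{uv}H_{uv}=\sigma^2\,\Es[H_{uv}-H'_{uv}]+O(1)\qquad\text{for }H=F\text{ and }H=\Gamma.
\end{equation}

Summing over $x,y$ turns $\Es$ into $\Ee$ with the density
\[
\frac{[(K-I)G(K-I)]_{vu}}{q\omega}=1+\frac{(B^3)_{vu}+O(\sigma^2)}{q\omega}.
\]
Here we used \eqref{Eq:Paths} and the fact that the entries of $GK$ and $G$ are at most $2\sigma^2$. Now $q\omega\geq\sigma^4$, and $\sigma^{-3}(B^3)_{vu}$ is bounded under $\Ee$ by \eqref{Eq:Jensen} and Proposition \ref{Prop:Mom}. So the density is $1$ up to a negligible term, and \eqref{Eq:Xi} gives $\Es[\xi_{uv}\Gamma_{uv}]=m_1\gamma+o(1)$. From \eqref{Eq:IBP} with $H=F$ and Lemma \ref{Lem:Exp}, we obtain
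\begin{equation}\label{Eq:B}
\frac{m_1}s\,\E[\tr(BP)\Phi]=\frac{m_1\sigma^2}{s^2}\,\Es[\xi_{uv}\Gamma_{uv}]+o(1)=\frac{m_1^2\sigma^2}{s^2}\,\gamma+o(1).
\end{equation}

\noindent\emph{Step 5: conclusion.} The sum of \eqref{Eq:W} and \eqref{Eq:B} is $\E[\tr(MP)\Phi]=\gamma+o(1)$. Writing $G_{uv}=p+B_{uv}$ in the definition of $\gamma$ gives
\[
\gamma=\sum_{P=UMV}\E[\tr(U)\tr(V)\Phi]+\frac1{Nd}\,\E\sum_{u,v}B_{uv}\Gamma_{uv}.
\]
By \eqref{Eq:IBP} with $H=\Gamma$, the last term is $\frac{\sigma^2}d\Es[\Gamma_{uv}-\Gamma'_{uv}]+O(1/d)$. Since $\sigma^2\leq d$, it tends to zero by Lemma \ref{Lem:Exp}.\qed

\section{Proof of Theorem \ref{Th:Corr}}\label{Sec:Corr}

In this section, implied constants depend only on $n$. Put $\varepsilon=\sqrt d/N\leq1$. We have to show that $\mathfrak C_N(T)=O(\varepsilon^n)$.

\medskip
\noindent\emph{Step 1: preliminaries.} The case $d=N-1$ is trivial, and passing to the complementary graph preserves $|\mathfrak C_N(T)|$. As $\varepsilon$ increases with $d$, we may assume $d\leq N/2$. Since $|\alpha-p|\leq1/N\leq\varepsilon$, expanding the product shows that it suffices to prove, for every $n$,
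\begin{equation}\label{Eq:Goal}
\E\prod_{i=1}^nB_{e_i}=O(\varepsilon^n).
\end{equation}

We need a crude bound, proved by a classical switching argument (see \cite{McKay2}):
\begin{equation}\label{Eq:Crude}
\Pb(S\subset G)=O(p^{|S|})\qquad\text{for sets $S$ of at most $n$ edges.}
\end{equation}
If $d>N/8$ or $N<8(n+1)$, then $p$ is bounded below and there is nothing to prove. Otherwise, let $uv\notin S$ and suppose that $G$ contains $S$ and $uv$. At least $Nd-2d(d+1)-2n\geq Nd/2$ oriented edges $(x,y)$ satisfy $\chi_{uvxy}=1$ and $xy\notin S$. For these, $S\subset G'$. By \eqref{Eq:Inv},
\[
\frac{Nd}2\,\Pb(S\cup\{uv\}\subset G)\leq\sum_{x,y}\E[\chi_{uyxv}\one_{S\subset G}]\leq d^2\,\Pb(S\subset G),
\]
and \eqref{Eq:Crude} follows by induction.

\medskip
\noindent\emph{Step 2: replacing each edge by a long walk.} Write $e_i=\{u_i,v_i\}$. For $\mathbf x_i=(x_1,\dots,x_{2n})\in[N]^{2n}$, consider the closed walk $u_i,v_i,x_1,\dots,x_{2n},u_i$. Set
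\[
\chi_i^+=G_{u_iv_i}K_{v_ix_1}G_{x_1x_2}\cdots G_{x_{2n-1}x_{2n}}K_{x_{2n}u_i},
\]
and define $\chi_i^-$ by exchanging $G$ and $K$. Identity \eqref{Eq:Walks} with $r=n$ reads
\[
\omega^{-n}\sum_{\mathbf x_i}(\chi_i^+-\chi_i^-)=B_{e_i}-(-1)^n\omega^{-n}(B^{2n+1})_{e_i}.
\]
By \eqref{Eq:Jensen}, invariance under relabeling and Proposition \ref{Prop:Mom}, the last term has $L^{2n}$ norm $O(\sigma^{2n+1}\omega^{-n})=O(\sigma N^{-n})=O(\varepsilon^n)$. Since $|B_{e_i}|\leq1$, H\"older's inequality gives
\begin{equation}\label{Eq:Sum}
\E\prod_iB_{e_i}=\omega^{-n^2}\sum_{\mathbf x_1,\dots,\mathbf x_n}\E\prod_i(\chi_i^+-\chi_i^-)+O(\varepsilon^n).
\end{equation}
Let $V_T$ be the set of endpoints of the $e_i$. List the $2n^2$ coordinates of $\mathbf x_1,\dots,\mathbf x_n$ in order. Call a coordinate a \emph{repeat} if its value lies in $V_T$ or has occurred earlier in the list.

\medskip
\noindent\emph{Step 3: terms with fewer than $n/2$ repeats vanish.} Suppose there are $t_1$ repeats with value in $V_T$ and $t_2$ others, with $t_1+t_2<n/2$. Discard the index $i$ in each of the following cases.
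\begin{enumerate}
\item A coordinate of $\mathbf x_i$ lies in $V_T$. This discards at most $t_1$ indices.
\item A coordinate of $\mathbf x_i$ has a value outside $V_T$ which occurs at least twice in the list. This discards at most $2t_2$ indices.
\item The edge $e_i$ is a step of one of the paths $v_j,\mathbf x_j,u_j$. This discards at most $t_1$ indices. Indeed, since $t_1<2n$, we can fix in each $\mathbf x_j$ a coordinate outside $V_T$. Send each step of that path with both ends in $V_T$ to its end nearer to this coordinate. This is an injection into the coordinates of $\mathbf x_j$ that lie in $V_T$.
\end{enumerate}
As $2t_1+2t_2<n$, some index $i$ remains. Its walk is a cycle which shares no edge with the other walks. Switching this cycle is an involution on the regular graphs for which it is alternating. It exchanges $\chi_i^+$ with $\chi_i^-$ and fixes all other factors, so $\E\prod_j(\chi_j^+-\chi_j^-)=0$.

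\medskip
\noindent\emph{Step 4: counting the other terms.} Fix $G$ and a sign for each $i$. We count the tuples with $\prod_i\chi_i^\pm=1$ by choosing the coordinates in order. For the sign $+$, each coordinate is reached from the previous vertex of the walk, which gives at most $G_{e_i}\omega^n$ choices for $\mathbf x_i$. For the sign $-$ we do the same, except that the last coordinate is chosen as a neighbor of $u_i$. This gives at most $\omega^nd/(N-d)\leq2p\,\omega^n$ choices.

In these bounds each coordinate accounts for a factor $d$ or $N-d\geq d$. A coordinate required to be a repeat has at most $2n+2n^2$ possible values, so it improves the bound by a factor $O(1/d)$. We sum over the signs and over the possible sets of at least $n/2$ repeats. By Step 3, the first term on the right of \eqref{Eq:Sum} is then
\[
O(d^{-n/2})\;\E\prod_{i=1}^n(G_{e_i}+2p).
\]
By \eqref{Eq:Crude} this is $O(d^{-n/2}p^n)=O(\varepsilon^n)$, which proves \eqref{Eq:Goal}.\qed

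\begin{thebibliography}{99}\small

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BHKY} R. Bauerschmidt, J. Huang, A. Knowles and H.-T. Yau, Edge rigidity and universality of random regular graphs of intermediate degree, \emph{Geom. Funct. Anal.} 30 (2020); arXiv:1910.10121.

\bibitem{BKY} R. Bauerschmidt, A. Knowles and H.-T. Yau, Local semicircle law for random regular graphs, \emph{Comm. Pure Appl. Math.} 70 (2017); arXiv:1503.08702.

\bibitem{Cook} N. A. Cook, Discrepancy properties for random regular digraphs, arXiv:1410.5595.

\bibitem{DP} I. Dumitriu and S. Pal, Sparse regular random graphs: spectral density and eigenvectors, \emph{Ann. Probab.} 40 (2012), 2197--2235.

\bibitem{Dyk} K. Dykema, On certain free product factors via an extended matrix model, \emph{J. Funct. Anal.} 112 (1993).

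\bibitem{He} Y. He, Spectral gap and edge universality of dense random regular graphs, \emph{Comm. Math. Phys.} 405 (2024); arXiv:2203.07317.

\bibitem{Joh} T. Johnson, Exchangeable pairs, switchings, and random regular graphs, arXiv:1112.0704.

\bibitem{MJCFT} L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, Matrix concentration inequalities via the method of exchangeable pairs, \emph{Ann. Probab.} 42 (2014), 906--945.

\bibitem{Male1} C. Male, Traffic distributions and independence: permutation invariant random matrices and the three notions of independence, \emph{Mem. Amer. Math. Soc.} 267 (2020); arXiv:1111.4662.

\bibitem{Male2} C. Male, The limiting distributions of large heavy Wigner and arbitrary random matrices, \emph{J. Funct. Anal.} 272 (2017); arXiv:1209.2366.

\bibitem{MP} C. Male and S. P\'ech\'e, Uniform regular weighted graphs with large degree: Wigner's law, asymptotic freeness and graphons limit, arXiv:1410.8126.

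\bibitem{McKay} B. D. McKay, The expected eigenvalue distribution of a large regular graph, \emph{Linear Algebra Appl.} 40 (1981).

\bibitem{McKay2} B. D. McKay, Subgraphs of random graphs with specified degrees, \emph{Congr. Numer.} 33 (1981).

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{Sarid} A. Sarid, The spectral gap of random regular graphs, arXiv:2201.02015. (Related to Theorem \ref{Th:Corr}: bounds centered products along closed walks of growing length, for $\log^{10}N\ll d\leq cN$, by Fourier analysis and the Liebenau--Wormald recursions.)

\bibitem{TVW} L. V. Tran, V. H. Vu and K. Wang, Sparse random graphs: eigenvalues and eigenvectors, \emph{Random Structures Algorithms} 42 (2013).

\bibitem{Voi} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).

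\end{thebibliography}

\end{document}
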